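\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}_n}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}[1]{\left\|#1\right\|_{\mathrm{op}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Compactness by analytic continuation]{Compactness in Bergman and Fock Spaces by Analytic Continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the compactness theorems of Isralowitz, Mitkovski and Wick for norm limits of weakly localized operators, on the Bergman space of the ball and on generalized Bargmann-Fock spaces, for $1<p<\infty$. The kernel of the operator is multiplied by a damping factor $e^{-t\psi}$. The required estimate is immediate for large $t$, Vitali's theorem carries it to all $t>0$, and localization lets $t$ tend to zero. No covering or discretization of the domain is needed. The proof also shows that a vanishing Berezin transform suffices on every generalized Bargmann-Fock space, and not only on the classical one.
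\end{abstract}

\maketitle

\section{Introduction}

Fix $1<p<\infty$ and let $p'$ be the conjugate exponent. The Bargmann-Fock space $\FF^p$ consists of the entire functions $f$ for which $f(z)e^{-|z|^2/2}$ lies in $L^p(\C^n,dv)$. For this space, and for the others below, we write $\ip{\cdot}{\cdot}$ for the integral pairing of the Hilbert space case, $K_z$ for the reproducing kernel, $\|K_z\|$ for its Hilbert space norm, and $k_z=K_z/\|K_z\|$. A bounded operator $T$ then has the Berezin transform
\[
\widetilde T(z)=\ip{Tk_z}{k_z}.
\]
Bauer and Isralowitz \cite{BI} showed that a member of the Toeplitz algebra of $\FF^p$ is compact if $\widetilde T$ vanishes at infinity. For $p=2$, Xia and Zheng \cite{XZ} obtained the same conclusion on the $C^*$-algebra generated by the operators with $|\ip{Tk_z}{k_w}|\lesssim(1+|z-w|)^{-N}$ for some $N>2n$. Isralowitz, Mitkovski and Wick \cite{IMW} weakened this pointwise decay to an integral condition, and treated all $p$, general weights, and the Bergman space. Our purpose is to give a simpler proof of their theorems.

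We begin with the Fock space statement. Let $\phi\in C^2(\C^n)$ be real valued, and suppose that for some constants $0<c_0<C_0$,
\begin{equation}\label{hess}
c_0|\xi|^2\le\sum_{j,k}\frac{\partial^2\phi}{\partial z_j\partial\bar z_k}(z)\,\xi_j\bar\xi_k\le C_0|\xi|^2\qquad(z,\xi\in\C^n).
\end{equation}
In other words, $dd^c\phi$ is comparable to the Euclidean K\"ahler form. Let $L^p_\phi$ be the space of $f$ with $fe^{-\phi}\in L^p(\C^n,dv)$. Its entire members form the generalized Bargmann-Fock space $\FF^p_\phi$. In this setting $D(z,r)$ is the closed Euclidean ball.

\begin{definition}
A bounded operator $T$ on $\FF^p_\phi$ is \emph{weakly localized}, written $T\in\Aa_\phi(\C^n)$, if, as $r\to\infty$,
\begin{equation}\label{WLF}
\sup_{z}\int_{D(z,r)^c}|\ip{Tk_z}{k_w}|\,dv(w)\to0,\qquad
\sup_{z}\int_{D(z,r)^c}|\ip{T^*k_z}{k_w}|\,dv(w)\to0.
\end{equation}
\end{definition}

\begin{thm}\label{mainF}
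Let $T$ be a limit, in the operator norm of $\FF^p_\phi$, of operators in $\Aa_\phi(\C^n)$.
\begin{enumerate}
\item[(i)] If $\widetilde T(z)\to0$ as $|z|\to\infty$, then $T$ is compact.
\item[(ii)] There is $C>0$, depending on $T$, such that for every $r>0$ the essential norm of $T$ satisfies
\[
\|T\|_{\mathrm e}\le C\limsup_{|z|\to\infty}\sup_{w\in D(z,r)}|\ip{Tk_z}{k_w}|.
\]
\item[(iii)] If $\|Tk_z\|_{\FF^p_\phi}\to0$ as $|z|\to\infty$, then $T$ is compact.
\end{enumerate}
\end{thm}

Parts (ii) and (iii), with some $r$ depending on $T$, are \cite[Theorem 1.2]{IMW}. Part (i) for $\phi(z)=|z|^2/2$ gives \cite[Theorem 1.3]{IMW}. For general $\phi$ it goes beyond that paper.

Next let $dv$ be normalized volume on the unit ball $\B$, and let $A^p$ be the Bergman space of holomorphic functions in $L^p(\B,dv)$. Here $K_w(z)=(1-z\cdot\bar w)^{-n-1}$. We put
\[
\sigma(z)=(1-|z|^2)^{n+1}=\|K_z\|^{-2},\qquad d\lambda=\sigma^{-1}\,dv,
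\]
and $D(z,r)$ now denotes the closed ball in the Bergman metric.

\begin{definition}
A bounded operator $T$ on $A^p$ is \emph{weakly localized}, written $T\in\Aa_p(\B)$, if for some $0<\delta<\min\{p,p'\}$, as $r\to\infty$,
\begin{equation}\label{WLB}
\begin{split}
\sup_{z}\int_{D(z,r)^c}|\ip{Tk_z}{k_w}|\left(\frac{\|K_z\|}{\|K_w\|}\right)^{1-\frac{2\delta}{p'(n+1)}}d\lambda(w)&\to0,\\
\sup_{z}\int_{D(z,r)^c}|\ip{T^*k_z}{k_w}|\left(\frac{\|K_z\|}{\|K_w\|}\right)^{1-\frac{2\delta}{p(n+1)}}d\lambda(w)&\to0.
\end{split}
\end{equation}
\end{definition}

Both definitions in \cite{IMW} also require uniform bounds for the corresponding integrals over the whole domain. We will not need those bounds. The Bergman space result, \cite[Theorem 1.5]{IMW}, reads as follows.

\begin{thm}\label{mainB}
Let $T$ be a limit, in the operator norm of $A^p$, of operators in $\Aa_p(\B)$. If $\widetilde T(z)\to0$ as $|z|\to1$, then $T$ is compact.
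\end{thm}

For finite sums of products of Toeplitz operators this criterion goes back to Axler and Zheng \cite{AZ} and Engli\v s \cite{E}, and a short proof of that case is in \cite{MSWW}. Su\'arez \cite{S} proved it on the closed Toeplitz algebra. The main difficulty lies in passing to norm limits: cutting a kernel off at distance $r$ from the diagonal is not an operation that is bounded uniformly in $r$. The usual remedy is to cut the operator into blocks, using a covering of the ball by sets of bounded diameter whose $r$-neighborhoods overlap a number of times that does not depend on $r$. This is the route of \cite{S,MW,IMW}. It is also taken in the recent paper \cite{LLS}, where the covering is deduced from the finite asymptotic dimension of complex hyperbolic space.

We replace the covering and the block decomposition by one explicit family of multipliers,
\[
m_t(z,w)=\left(\frac{\sqrt{(1-|z|^2)(1-|w|^2)}}{1-z\cdot\bar w}\right)^{t}\ \text{ on }\B,\qquad
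m_t(z,w)=e^{-t|z-w|^2}\ \text{ on }\C^n.
\]
For $t>0$, multiplying a kernel by $m_t$ does not increase its operator norm, so norm limits cause no trouble. On the ball, $m_t$ is integrable only for large $t$, whereas it approximates $1$ only for small $t$. Analytic continuation in $t$ connects the two ranges. Besides the basic properties of the spaces, the proof uses only Schur's test, a Gaussian average and textbook complex analysis. It does not use translation operators, interpolation in $p$, or the fact that the weakly localized operators form an algebra.

Several of the ideas come from elsewhere. The use of \eqref{WLF} and \eqref{WLB} through Schur's test is from \cite{IMW}. Proving compactness by means of uniformly bounded multipliers of kernels is familiar from the study of ghost operators in coarse geometry \cite[Chapter 11]{R}. Continuing a family of multipliers analytically from a range where it is summable is a device from the theory of weakly amenable groups \cite{DH,PS,O}. The passage from a Hilbert space factorization of a multiplier to a bound on $L^p$ follows Marcinkiewicz and Zygmund \cite{MZ} and Herz \cite{H}. Finally, Proposition \ref{berB} is a scalar form of a standard argument, for which see \cite{E,I,IMW}.

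Section \ref{Bergman} contains the continuation argument and the proof of Theorem \ref{mainB}. Section \ref{Fock} applies the same argument to prove Theorem \ref{mainF}, and Section \ref{Remarks} comments on the method.

\section{Bergman Space Case}\label{Bergman}

We recall some standard facts from \cite[Chapters 1 and 2]{Z}. Let $\varphi_z$ be the involutive automorphism of $\B$ with $\varphi_z(0)=z$. The measure $\lambda$ and the Bergman metric $\beta(z,w)=\tanh^{-1}|\varphi_z(w)|$ are invariant under automorphisms, and
\begin{equation}\label{mob}
1-|\varphi_z(w)|^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-z\cdot\bar w|^2}.
\end{equation}
With constants depending on $r$,
\begin{equation}\label{near}
1-|z|^2\approx1-|w|^2\approx|1-z\cdot\bar w|\qquad\text{if }\beta(z,w)\le r.
\end{equation}
The operator $Pf(z)=\int f(w)K_w(z)\,dv(w)$ is a bounded projection of $L^p(dv)$ onto $A^p$, and the dual of $A^p$ is $A^{p'}$. Moreover $\|K_w\|_{A^p}\lesssim\sigma(w)^{-1/p'}$, and likewise with $p$ and $p'$ exchanged.

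The following terminology will serve in both sections. Let $(\Omega,d,\mu)$ be either $(\B,\beta,\lambda)$ or $\C^n$ with Euclidean distance and volume. A \emph{kernel} is a bounded measurable function on $\Omega\times\Omega$. A \emph{test function} is a bounded measurable function on $\Omega$ with compact support. For a kernel $a$, set
\[
\op{a}=\sup\left|\iint a(z,w)f(w)g(z)\,d\mu(w)\,d\mu(z)\right|,
\]
where $f$ and $g$ run over the test functions in the unit balls of $L^p(\mu)$ and $L^{p'}(\mu)$ respectively. This is the norm on $L^p(\mu)$ of the integral operator with kernel $a$. Clearly $|a|\le b$ implies $\op a\le\op b$. Schur's test says that a kernel $b\ge0$ has $\op b\le C$ if, for some measurable $h>0$ and all $z,w$,
\[
\int b(z,w)h(w)^{p'}d\mu(w)\le Ch(z)^{p'},\qquad\int b(z,w)h(z)^{p}\,d\mu(z)\le Ch(w)^{p}.
\]
For example, $h=1$ gives $\op{1_{\{d\le r\}}}\le\mu(D(0,r))$. We call a kernel $b$ \emph{localized} if
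\[
\lim_{r\to\infty}\op{1_{\{d>r\}}|b|}=0.
\]
By the example, a localized kernel has $\op b<\infty$.

To a bounded operator $T$ on $A^p$ we attach the function
\[
a_T(z,w)=\sigma(z)^{1/p}\,\ip{TK_w}{K_z}\,\sigma(w)^{1/p'}.
\]
It is continuous, it is bounded by H\"older's inequality, and $a_T(z,z)=\widetilde T(z)$.

\begin{lm}\label{kerB}
For every measurable $E\subset\B$ we have $\op{1_E(z)a_T(z,w)}=\|1_ETP\|$, the latter norm being taken on $L^p(dv)$. If $T\in\Aa_p(\B)$, then $a_T$ is localized.
\end{lm}

\begin{proof}
The map $Jf=\sigma^{1/p}f$ is an isometry of $L^p(dv)$ onto $L^p(\lambda)$. For a test function $f$ we have $PJ^{-1}f=\int f(w)\sigma(w)^{1/p'}K_w\,d\lambda(w)$, an integral that converges in $A^p$. Hence $JTPJ^{-1}$ has kernel $a_T$, which proves the first claim.

Now let $h(z)=(1-|z|^2)^{(n+1-\delta)/(pp')}$. Since $|\ip{Tk_w}{k_z}|=|a_T(z,w)|\,(\sigma(z)/\sigma(w))^{\frac12-\frac1p}$, we have
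\begin{align*}
|a_T(z,w)|\frac{h(w)^{p'}}{h(z)^{p'}}&=|\ip{T^*k_z}{k_w}|\left(\frac{\|K_z\|}{\|K_w\|}\right)^{1-\frac{2\delta}{p(n+1)}},\\
|a_T(z,w)|\frac{h(z)^{p}}{h(w)^{p}}&=|\ip{Tk_w}{k_z}|\left(\frac{\|K_w\|}{\|K_z\|}\right)^{1-\frac{2\delta}{p'(n+1)}}.
\end{align*}
So the second claim follows from \eqref{WLB} and Schur's test.
\end{proof}

We turn to the multipliers. Using the principal logarithm, write $m_t=e^{-t\psi}$, where
\[
\psi(z,w)=\log\frac{1-z\cdot\bar w}{\sqrt{(1-|z|^2)(1-|w|^2)}}.
\]

\begin{lm}\label{mult}
The continuous function $\psi$ has the following properties.
\begin{enumerate}
\item[(a)] It is bounded on each set $\{d\le r\}$, $\re\psi\ge0$, and $\re\psi(z,w)\to\infty$ as $d(z,w)\to\infty$.
\item[(b)] $\op{\,|m_\tau|\,}<\infty$ for some $\tau>0$.
\item[(c)] If $\re t>0$, then $\op{m_ta}\le C(t)\op a$ for every kernel $a$. Here $C(t)$ is continuous on the half-plane $\re t>0$, and $C(t)=1$ for real $t$.
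\end{enumerate}
\end{lm}

\begin{proof}
By \eqref{mob}, $\re\psi=\log\cosh\beta$. Also $|\im\psi|<\pi/2$, so (a) holds.

For $\tau=2n+2$, the symmetric kernel $|m_\tau(z,w)|=\sigma(\varphi_z(w))$ has integral $\int\sigma\,d\lambda=1$ in each variable. Schur's test gives (b).

For (c), let $s=\re t$ and $(t)_k=\Gamma(t+k)/\Gamma(t)$. For multi-indices $\alpha$ put
\[
u_\alpha(z)=\left(\frac{(s)_{|\alpha|}}{\alpha!}\right)^{1/2}(1-|z|^2)^{t/2}z^\alpha,\qquad c_\alpha=\frac{(t)_{|\alpha|}}{(s)_{|\alpha|}}.
\]
The binomial series $(1-z\cdot\bar w)^{-t}=\sum_\alpha(t)_{|\alpha|}z^\alpha\bar w^\alpha/\alpha!$ converges locally uniformly. Applied with the exponents $t$ and $s$, it gives
\[
m_t(z,w)=\sum_\alpha c_\alpha u_\alpha(z)u_\alpha(\bar w),\qquad\sum_\alpha|u_\alpha(z)|^2=1.
\]
Euler's integral shows that $|\Gamma(t+k)|\le\Gamma(s+k)$, so $|c_\alpha|\le C(t):=\Gamma(s)/|\Gamma(t)|$.

Let $A$ be the integral operator with kernel $a$, let $f$ be a test function, and put $f_\alpha(w)=u_\alpha(\bar w)f(w)$. By the Cauchy--Schwarz inequality,
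\[
\left|\int m_t(z,w)a(z,w)f(w)\,d\lambda(w)\right|=\Big|\sum_\alpha c_\alpha u_\alpha(z)Af_\alpha(z)\Big|\le C(t)\Big(\sum_\alpha|Af_\alpha(z)|^2\Big)^{1/2}.
\]
Since $\sum|f_\alpha|^2=|f|^2$, part (c) now follows from the Marcinkiewicz--Zygmund inequality
\[
\Big\|\Big(\sum|Af_\alpha|^2\Big)^{1/2}\Big\|_p\le\op a\Big\|\Big(\sum|f_\alpha|^2\Big)^{1/2}\Big\|_p .
\]
We recall its proof. By monotone convergence we may take the sums to be finite. Independent standard complex Gaussians $\xi_\alpha$ satisfy $\mathbb E|\sum\xi_\alpha x_\alpha|^p=\kappa_p(\sum|x_\alpha|^2)^{p/2}$ for all scalars $x_\alpha$, with $0<\kappa_p<\infty$. It therefore suffices to take expectations in $\|\sum\xi_\alpha Af_\alpha\|_p^p\le\op a^p\|\sum\xi_\alpha f_\alpha\|_p^p$.
\end{proof}

In the next two results $(\Omega,d,\mu)$ may be either of our two spaces, and $m_t=e^{-t\psi}$ for any continuous $\psi$ with properties (a)--(c). The first result is the only place where localization enters.

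\begin{prop}\label{approx}
If a kernel $a$ is a limit of localized kernels in the norm $\op{\cdot}$, then $\op{(1-m_t)a}\to0$ as $t\to0^+$.
\end{prop}

\begin{proof}
For a localized kernel $b$ and $t,r>0$,
\[
\op{(1-m_t)b}\le\mu(D(0,r))\,\|b\|_\infty\sup_{\{d\le r\}}|1-m_t|+2\op{1_{\{d>r\}}|b|}.
\]
Letting $t\to0^+$ and then $r\to\infty$, we see from (a) that $\op{(1-m_t)b}\to0$. By (c),
\[
\op{(1-m_t)a}\le2\op{a-b}+\op{(1-m_t)b},
\]
and $\op{a-b}$ can be made arbitrarily small.
\end{proof}

We come to the main step.

\begin{thm}\label{tail}
Let a kernel $a$ be a limit of localized kernels in the norm $\op{\cdot}$, and suppose that
\begin{equation}\label{van}
\lim_{d(0,z)\to\infty}\ \sup_{w\in D(z,r)}|a(z,w)|=0\qquad\text{for every }r>0.
\end{equation}
Then $\op{1_{D(0,j)^c}(z)\,a(z,w)}\to0$ as $j\to\infty$.
\end{thm}

\begin{proof}
Take any test functions $f_j$ and $g_j$ in the unit balls of $L^p(\mu)$ and $L^{p'}(\mu)$, with $g_j=0$ on $D(0,j)$. Consider the entire functions
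\[
F_j(t)=\iint m_t(z,w)\,a(z,w)f_j(w)g_j(z)\,d\mu(w)\,d\mu(z).
\]
We have to show that $F_j(0)\to0$.

First let $t>\tau$. Writing $m_t=m_\tau m_{t-\tau}$, we get
\[
|F_j(t)|\le\op{\,|m_\tau|\,}\ \sup_{z\notin D(0,j),\ w\in\Omega}|m_{t-\tau}(z,w)\,a(z,w)|.
\]
By \eqref{van}, the upper limit of this supremum as $j\to\infty$ is at most $\|a\|_\infty\sup_{\{d>r\}}|m_{t-\tau}|$ for every $r$. By (a) it is therefore zero. Thus $F_j(t)\to0$ for all $t>\tau$.

By (c), $|F_j(t)|\le C(t)\op a$, so the sequence $F_j$ is locally bounded on the half-plane $\re t>0$. By Vitali's theorem, $F_j(t)\to0$ throughout this half-plane.

Consequently, for every $t>0$,
\[
\limsup_{j\to\infty}|F_j(0)|=\limsup_{j\to\infty}|F_j(0)-F_j(t)|\le\op{(1-m_t)a}.
\]
Now let $t\to0^+$ and apply Proposition \ref{approx}.
\end{proof}

It remains to obtain \eqref{van} from the Berezin transform.

\begin{prop}\label{berB}
If $T$ is bounded on $A^p$ and $\widetilde T(z)\to0$ as $|z|\to1$, then $a_T$ satisfies \eqref{van}.
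\end{prop}

\begin{proof}
The function $G(z,w)=(1-z\cdot\bar w)^{n+1}\ip{TK_w}{K_z}$ is holomorphic in $(z,\bar w)$, and $G(z,z)=\widetilde T(z)$. By \eqref{near}, $|G|\approx|a_T|$ on each set $\{\beta\le r\}$. Since $\beta$ is invariant, the functions
\[
G_x(z,w)=G(\varphi_x(z),\varphi_x(w)),\qquad x\in\B,
\]
are uniformly bounded on compact sets, and so form a normal family. If $z$ is fixed and $|x|\to1$, then $|\varphi_x(z)|\to1$ by \eqref{mob}, whence $G_x(z,z)\to0$. A function holomorphic in $(z,\bar w)$ that vanishes for $z=w$ vanishes identically. Therefore $G_x\to0$ uniformly on compact sets as $|x|\to1$. In particular,
\[
\sup_{w\in D(x,r)}|a_T(x,w)|\approx\sup_{w\in D(0,r)}|G_x(0,w)|\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Lemma \ref{kerB} gives $\op{a_T-a_S}\le\|P\|\,\|T-S\|$, so $a_T$ is a limit of localized kernels. By Proposition \ref{berB}, Theorem \ref{tail} applies to $a_T$. By Lemma \ref{kerB} again, its conclusion implies
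\[
\|T-1_{D(0,j)}T\|_{A^p\to L^p(dv)}\to0.
\]
Each operator $1_{D(0,j)}T:A^p\to L^p(dv)$ is compact by Montel's theorem. Hence $T$ is compact as a map into $L^p(dv)$, and so also as a map into the closed subspace $A^p$.
\end{proof}

\section{Generalized Bargmann-Fock Space Case}\label{Fock}

Now $\Omega=\C^n$, $d(z,w)=|z-w|$ and $\mu=v$. We use the following basic facts from \cite{SV}, which are also collected in \cite[Section 2]{I}. For some $\epsilon>0$,
\begin{equation}\label{SV}
|K_w(z)|\lesssim e^{\phi(z)+\phi(w)-\epsilon|z-w|},\qquad\|K_z\|\approx e^{\phi(z)}.
\end{equation}
The operator $Pf(z)=\int f(w)K_w(z)e^{-2\phi(w)}dv(w)$ is a bounded projection of $L^p_\phi$ onto $\FF^p_\phi$, and the dual of $\FF^p_\phi$ is $\FF^{p'}_\phi$. By \eqref{SV}, the $k_z$ are bounded in both $\FF^p_\phi$ and $\FF^{p'}_\phi$.

For a bounded operator $T$ on $\FF^p_\phi$, the function $\ip{TK_w}{K_z}=TK_w(z)=\overline{T^*K_z(w)}$ is separately, hence jointly, holomorphic in $z$ and $\bar w$. Put
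\[
a_T(z,w)=e^{-\phi(z)}\ip{TK_w}{K_z}e^{-\phi(w)}.
\]
Then $|a_T(z,w)|\approx|\ip{Tk_w}{k_z}|$, so $a_T$ is bounded and $|a_T(z,z)|\approx|\widetilde T(z)|$. The two lemmas of Section \ref{Bergman} have easy counterparts.

\begin{lm}\label{kerF}
For every measurable $E\subset\C^n$ we have $\op{1_E(z)a_T(z,w)}=\|1_ETP\|$, the latter norm being taken on $L^p_\phi$. If $T\in\Aa_\phi(\C^n)$, then $a_T$ is localized.
\end{lm}

\begin{proof}
For a test function $f$ we have $TPf(z)=\ip{Pf}{T^*K_z}=\ip{f}{T^*K_z}$. So the isometry $f\mapsto e^{-\phi}f$ of $L^p_\phi$ onto $L^p(dv)$ turns $TP$ into the operator with kernel $a_T$. The second claim follows from \eqref{WLF} and Schur's test with $h=1$.
\end{proof}

\begin{lm}\label{multF}
The function $\psi(z,w)=|z-w|^2$ has properties \textup{(a)--(c)} of Lemma \ref{mult}.
\end{lm}

\begin{proof}
Property (a) is obvious, and (b) holds with $\tau=1$ by Schur's test. Identify $\C^n$ with $\R^{2n}$. For $\re t>0$,
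\[
e^{-t|z-w|^2}=\int_{\R^{2n}}e^{i\xi\cdot z}e^{-i\xi\cdot w}q_t(\xi)\,d\xi,\qquad q_t(\xi)=(4\pi t)^{-n}e^{-|\xi|^2/(4t)}.
\]
Multiplying a kernel by $e^{i\xi\cdot z}e^{-i\xi\cdot w}$ does not change its norm. Hence (c) holds with $C(t)=\|q_t\|_{L^1}=(|t|/\re t)^n$.
\end{proof}

To pass from the diagonal to nearby points, we use the three lines theorem in place of a normal family.

\begin{prop}\label{berF}
If $T$ is bounded on $\FF^p_\phi$ and $\widetilde T(z)\to0$ as $|z|\to\infty$, then $a_T$ satisfies \eqref{van}.
\end{prop}

\begin{proof}
We may assume that $|a_T|\le1$. Given $z,w$ with $|z-w|\le r$, let
\[
\gamma(\zeta)=\frac{z+w}2+\zeta\,\frac{z-w}{2i},\qquad\zeta=x+iy\in\C,
\]
so that $\gamma(i)=z$ and $\gamma(-i)=w$. The function $\ip{TK_{\gamma(\bar\zeta)}}{K_{\gamma(\zeta)}}$ is entire in $\zeta$. By \eqref{hess}, the Laplacian of $\phi(\gamma(\zeta))+\phi(\gamma(\bar\zeta))$ is at most $2C_0r^2$. Hence, with $M=C_0r^2+1$, the function
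\[
u(\zeta)=\log|a_T(\gamma(\zeta),\gamma(\bar\zeta))|+My^2-x^2
\]
is subharmonic or identically $-\infty$. On the strip $0\le y\le2$ we have $u\le4M-x^2$. The maximum principle on this strip, that is, the three lines theorem for subharmonic functions, gives $u(i)\le\frac12(\sup_{\R}u+4M)$. This says that
\[
|a_T(z,w)|^2\le e^{2M}\sup_{x\in\R}e^{-x^2}|a_T(\gamma(x),\gamma(x))|.
\]
Fix $L>0$. The terms with $|x|>L$ are at most $e^{-L^2}$. For $|x|\le L$ we have $|\gamma(x)-z|\le r(1+L)$, so these terms tend to zero as $|z|\to\infty$, uniformly in $x$ and in $w\in D(z,r)$. Since $L$ is arbitrary, \eqref{van} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainF}]
Suppose that $\widetilde T$ vanishes at infinity. By Lemma \ref{kerF}, $a_T$ is a limit of localized kernels. Lemma \ref{multF} and Proposition \ref{berF} allow us to apply Theorem \ref{tail}, and we obtain $\|T-1_{D(0,j)}T\|_{\FF^p_\phi\to L^p_\phi}\to0$. Each $1_{D(0,j)}T$ is compact by Montel's theorem. This proves (i).

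Because the constant in (ii) may depend on $T$, as it does in \cite{IMW}, part (ii) is a consequence of (i). Indeed, let $\ell=\limsup_{|z|\to\infty}|\widetilde T(z)|$. For every $r$, the upper limit in (ii) is at least $\ell$. If $\ell=0$, then $\|T\|_{\mathrm e}=0$ by (i), and any $C$ will do. If $\ell>0$, take $C=\|T\|/\ell$.

Finally, (iii) follows from (i), since $|\widetilde T(z)|\lesssim\|Tk_z\|_{\FF^p_\phi}$ by H\"older's inequality.
\end{proof}

\section{Concluding Remarks}\label{Remarks}

The essential norm estimate on the ball, \cite[Theorem 2.6]{IMW}, states in our notation that $\|T\|_{\mathrm e}\le C\limsup_{|z|\to1}\sup_{w\in D(z,r)}|a_T(w,z)|$ for some $C$ and $r$ depending on $T$. Since $a_T(z,z)=\widetilde T(z)$, it follows from Theorem \ref{mainB}, for every $r>0$, exactly as (ii) followed from (i) above.

Section 4 of \cite{IMW} asks whether translation operators are essential for passing from the Berezin transform to condition \eqref{van}. Proposition \ref{berF} shows that on generalized Bargmann-Fock spaces they are not: the upper bound on the complex Hessian of the weight takes their place. For Bergman spaces on the disc with radial doubling weights, translation operators were recently avoided by Duan, Hong, Wang and Wang \cite{DHWW}, by means of affine changes of variable.

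On $\C^n$ every $m_t$ with $t>0$ is integrable, so the appeal to Vitali's theorem could be omitted there. On the ball, $m_t(z,\cdot)$ is $\lambda$-integrable only for $t>2n$, and it is the continuation across $0<t\le2n$ that does the work of the covering lemma. Since Theorem \ref{tail} makes no use of holomorphy in $z$ or $w$, it is natural to ask which other domains carry a function $\psi$ with properties (a)--(c). Strongly pseudoconvex domains would be a first case to consider.

\end{document}
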